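\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbf C}
\def\R{\mathbf R}
\def\Q{\mathbf Q}
\def\U{\mathcal U}
\def\g{\mathfrak g}
\def\LL{\mathfrak L}
\def\NN{\mathfrak N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aff}{Aff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Analytic complexity of solutions of linear PDE systems\\[4pt]
\large Variable coefficients and holonomic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All solutions of a linear system with arbitrary holomorphic coefficients have
finite complexity of type $n\to k$ if and only if they are given by one linear
superposition whose coefficients and inner functions are fixed and have finite
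complexity. For an individual holonomic function we find an obstruction in its
differential Galois group. It is the only obstruction when the group is
reductive and algebraic functions are admitted as operations. It follows that a
constant coefficient system violating Beloshapka's affine condition has a dense
set of entire holonomic solutions of exponential type and infinite complexity.
The Pearcey integral and the general Appell function $F_1$ have infinite
complexity.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A function of $n$ variables has finite complexity of type $n\to k$ if it can be
assembled locally from holomorphic functions of $k<n$ variables and addition.
The first tool for proving infinite complexity goes back to
Ostrowski~\cite{Ost}: superpositions satisfy algebraic differential equations.
The hierarchy by depth is due to Beloshapka~\cite{Bel2007,Bel2016}, and
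Stepanova~\cite{Step} showed that the heat equation has solutions of infinite
complexity. The strongest general result known to us is Beloshapka's recent
criterion~\cite{Bel2026}. It says that all solutions of a constant coefficient
system have finite complexity exactly when every component of the
characteristic set has affine hull of dimension at most $k$. Otherwise Baire's
theorem yields solutions of infinite complexity, some of exponential type.

That result has two limitations. The coefficients must be constant, and the
solutions of infinite complexity are generic ones, recognized by the failure of
additional differential equations. This test does not reach holonomic
functions, whose derivatives already generate a field of finite transcendence
degree. We know of no earlier example of a holonomic function of infinite
complexity. It has even been conjectured that every hypergeometric function has
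finite complexity; see~\cite{Kra} for the conjecture and~\cite{Sad} for
background.

We remove both limitations. Theorem~\ref{th:linear} is a criterion for systems
with variable coefficients, and Theorem~\ref{th:galois} treats a single
holonomic function. Theorem~\ref{th:constant} shows that the criterion
of~\cite{Bel2026} is already decided by holonomic solutions, given by explicit
contour integrals. Section~\ref{s:examples} disproves the conjecture just
mentioned.

All three theorems rest on one observation: each internal function of a
superposition determines an ideal in a Lie algebra of derivations, and the
intersection of these ideals kills the output. Several ingredients are
borrowed. That the variation of a superposition is a linear superposition is
the starting point of Vitushkin and Henkin~\cite{VH}. The differential module
of K\"ahler differentials is due to Johnson~\cite{Joh}. Our commutator argument
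is of Goursat type; for related uses of Galois groups in functional
transcendence, see~\cite{BCFN}. Controlling a connection by its $p$-curvature
is a method of Katz~\cite{Katz}.

\section{Linear systems and superpositions of type $n\to k$}

\subsection{Representations and connections}

Let $1\le k<n$, $x=(x_1,\dots,x_n)$ and $\partial_j=\partial/\partial x_j$.
A \emph{representation} of $u$ on a domain $U$ is a finite sequence of
holomorphic functions on $U$ that begins with $x_1,\dots,x_n$ and ends with
$u$. Each further term is either the sum of two earlier terms or a
\emph{vertex} $y=g(s)$, where $g$ is holomorphic and $s=(s_1,\dots,s_r)$,
$r\le k$, consists of earlier terms. By shrinking $U$ and discarding dependent
arguments, we may and do assume that each $s$ is a submersion. As
in~\cite{Bel2026}, $u$ has \emph{finite complexity} if it has a representation
on some nonempty open set.

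We speak of complexity \emph{over the algebraic functions} if we also admit
terms that are algebraic over the field generated over $\C$ by the earlier
terms. Infinite complexity in this sense implies infinite complexity in the
usual sense.

Let $K$ be the algebraic closure of $\C(x)$. A \emph{connection} is an
integrable system $\partial_jY=B_jY$ over $K$, up to gauge equivalence. For
$\Delta=\sum a_j\partial_j$ put $B(\Delta)=\sum a_jB_j$. The connection
\emph{descends to dimension $k$} if there are functionally independent
$s_1,\dots,s_r\in K$, $r\le k$, and an invertible matrix $Z$ over $K$ such that
\begin{equation}\label{eq:descent}
 \Delta Z=B(\Delta)Z\qquad\text{whenever }\Delta s_1=\dots=\Delta s_r=0 .
\end{equation}
Then $Z^{-1}Y$ depends only on $s$. Thus, on a finite cover, the connection is
pulled back from a variety of dimension at most $k$. For fixed $s$, this
property passes to direct sums, tensor products, duals and subquotients.

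A function $u$ is \emph{holonomic} if its derivatives span a finite-dimensional
space over $\C(x)$. Let $V$ be the solution space of the annihilator of $u$ in
$K[\partial]$. Let $G\subset GL(V)$ be the differential Galois group over $K$,
and $\g$ its Lie algebra; see~\cite[Chapters 1, 2 and Appendix D]{PS}. The group
$G$ is connected, the orbit $Gu$ spans $V$, and every rational $G$-module
corresponds to a connection. We call the connections corresponding to the
composition factors of the $G$-module $\g$ the \emph{adjoint factors} of $u$.

\subsection{The criteria}

\begin{theorem}[Variable coefficients]\label{th:linear}
Let $\mathcal E$ be the Fr\'echet space of holomorphic solutions, on a domain
$U_0\subset\C^n$, of a homogeneous linear system with holomorphic coefficients.
The following are equivalent.
\begin{enumerate}
\item Every $u\in\mathcal E$ has finite complexity of type $n\to k$.
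\item The solutions of finite complexity form a nonmeagre subset of
$\mathcal E$.
\item On some domain $U\subset U_0$ there are functions $p_1,\dots,p_T$ and
submersions $\sigma_i:U\to\C^{r_i}$, $r_i\le k$, such that the $p_i$ and the
components of the $\sigma_i$ have representations on $U$, and near each point
of $U$ every $u\in\mathcal E$ has the form
\begin{equation}\label{eq:linear}
 u=\sum_{i=1}^T p_i\cdot\varphi_i(\sigma_i)
\end{equation}
with holomorphic $\varphi_i$. Only the $\varphi_i$ depend on $u$.
\end{enumerate}
In particular, if all solutions have finite complexity, then their depths are
uniformly bounded.
\end{theorem}

\begin{theorem}[A holonomic function]\label{th:galois}
If a holonomic function $u$ has finite complexity of type $n\to k$ over the
algebraic functions, then each of its adjoint factors descends to
dimension~$k$. If $G$ is reductive, the converse also holds.
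\end{theorem}

The group $G$ is reductive, for example, whenever $u$ solves an irreducible
system of finite rank over $\C(x)$.

For an ideal $I\subset\C[\xi_1,\dots,\xi_n]$, let $V(I)$ be its zero set and
$\mathcal E(I)$ the space of entire solutions of $P(\partial)u=0$, $P\in I$.

\begin{theorem}[Constant coefficients]\label{th:constant}
The following are equivalent.
\begin{enumerate}
\item Each irreducible component $W$ of $V(I)$ has $\dim\Aff(W)\le k$.
\item All local solutions have uniformly bounded complexity of type $n\to k$.
\item Every entire holonomic solution of exponential type has finite complexity
of type $n\to k$ over the algebraic functions.
\end{enumerate}
If these conditions fail, the entire holonomic solutions of exponential type
that have infinite complexity over the algebraic functions are dense in
$\mathcal E(I)$.
\end{theorem}

The equivalence of conditions 1 and 2 is from~\cite{Bel2026}; we use only the
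implication $1\Rightarrow2$. The three theorems are proved in
Sections~\ref{s:linear}, \ref{s:galois} and~\ref{s:constant}.

\section{Derivations and the ideal of a vertex}\label{s:ideal}

\subsection{Extension of derivations}

Let $\mathcal M$ be the field of meromorphic germs at a point $x^0$, and let
$\U$ be its differential closure~\cite{Kol,McG}. We use three properties of
$\U$. It is algebraically closed. Its field of constants is $\C$. A finite
system of differential polynomial equations and inequations over $\U$ that is
solvable in a differential extension field is solvable in $\U$. The ring
$\U[\partial]$ of linear differential operators is left Noetherian.

\begin{lemma}[Extension and separation]\label{l:inj}
If $A\subset B$ are left $\U[\partial]$-modules, every homomorphism $A\to\U$
extends to $B$. For every nonzero $b\in B$, some homomorphism $B\to\U$ is
nonzero on $b$.
\end{lemma}

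\begin{proof}
By Baer's criterion, the first assertion reduces to solving $Qy=\varphi(Q)$,
$Q\in J$, where $J$ is a left ideal and $\varphi:J\to\U$ is a homomorphism.
Let
\[
 B'=(\U[\partial]\oplus\U)/\{(Q,-\varphi(Q)):Q\in J\},
\]
and let $y,\iota$ be the classes of $(1,0)$ and $(0,1)$. Then $\iota\ne0$,
$\partial_j\iota=0$ and $Qy=\varphi(Q)\iota$. The $\partial_j$ induce commuting
derivations of $\mathrm{Sym}_{\U}(B')/(\iota-1)$, which is a polynomial ring
over $\U$. So the equations are solvable in an extension field. As $J$ is
finitely generated, they are solvable in $\U$.

If $\varphi=0$ and $J$ is proper, we may add the inequation $y\ne0$. Take for
$J$ the annihilator of $b$, and extend the resulting homomorphism from
$\U[\partial]b$ to $B$.
\end{proof}

Fix a differential subfield $F\subset\U$ containing $x_1,\dots,x_n$. Let $\LL$
be the Lie algebra of derivations of $\U$ over $F$ that commute with all
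$\partial_j$. The module of K\"ahler differentials $\Omega_{\U/F}$ is a
$\U[\partial]$-module under
$\partial_j(a\,db)=\partial_ja\,db+a\,d\partial_jb$, and
\[
 \LL=\Hom_{\U[\partial]}(\Omega_{\U/F},\U).
\]

\subsection{The ideal of a vertex}

Let $s=(s_1,\dots,s_r)$ be functionally independent elements of $\U$. Complete
them by some of the coordinates to $s_1,\dots,s_n$ with nonzero Jacobian. Let
$D_1,\dots,D_n$ be the basis of $\mathcal T=\sum\U\partial_j$ dual to
$s_1,\dots,s_n$. These derivations commute. The field
\[
 C_s=\{y\in\U:D_by=0\text{ for }b>r\}
\]
plays the role of the functions of $s$; it is stable under every $D_a$. For
$\delta\in\LL$ and $y\in C_s$, set
\begin{equation}\label{eq:variation}
 \delta^s=\delta-\sum_{a\le r}(\delta s_a)D_a,\qquad
 \theta(y)=dy-\sum_{a\le r}(D_ay)\,ds_a .
\end{equation}
Informally, $\delta^sy$ is the variation of $y=g(s)$ caused by varying $g$
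alone.

\begin{lemma}\label{l:ideal}
The derivation $\delta^s$ preserves $C_s$, and
$\NN_s=\{\delta\in\LL:\delta^sC_s=0\}$ is an ideal of $\LL$. If $\NN_s$ kills
$z\in\U$, then $dz$ lies in the $\U$-span $\Theta$ of the forms $\theta(y)$,
$y\in C_s$.
\end{lemma}

\begin{proof}
We have $[\LL+\mathcal T,\mathcal T]\subset\mathcal T$, and $\delta^s$ kills
$s_1,\dots,s_n$. Hence $[\delta^s,D_a]$ and
$[\delta,\varepsilon]^s-[\delta^s,\varepsilon^s]$ lie in $\mathcal T$ and kill
$s_1,\dots,s_n$, so both vanish. Thus $\delta\mapsto\delta^s|_{C_s}$ is a Lie
algebra representation, and $\NN_s$ is its kernel.

The value of $\delta$ on $\theta(y)$ is $\delta^sy$. Consequently every
$\delta\in\LL$ vanishes on $D_a\theta(y)-\theta(D_ay)$, and this element is
zero by Lemma~\ref{l:inj}. So $\Theta$ is a submodule, and
$\NN_s=\Hom_{\U[\partial]}(\Omega_{\U/F}/\Theta,\U)$. If $dz\notin\Theta$,
Lemma~\ref{l:inj} gives $\delta\in\NN_s$ with $\delta z\ne0$.
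\end{proof}

\begin{lemma}[Variation of a representation]\label{l:chain}
Let $y_i=g_i(\sigma_i)$, $1\le i\le T$, be the vertices of a representation of
$u$ on a domain containing $x^0$. Then
\[
 \delta u=\sum_{i=1}^Tp_i\,\delta^{\sigma_i}y_i\qquad(\delta\in\LL),
\]
where the $p_i$ are polynomials in the first partial derivatives of the $g_j$,
evaluated at $\sigma_j$, and are independent of $\delta$, $F$ and $x^0$. If
$\C(x)\subset F$, then $\bigcap_i\NN_{\sigma_i}$ kills $u$, and this remains
true for representations over the algebraic functions.
\end{lemma}

\begin{proof}
A vertex $y=g(s)$ lies in $C_s$, and~\eqref{eq:variation} gives
\[
 \delta y=\delta^sy+\sum_{a\le r}\frac{\partial g}{\partial s_a}(s)\,\delta s_a .
\]
Argue by induction along the representation. For the last assertion, note that
a derivation killing a field also kills every element algebraic over it.
\end{proof}

\section{Systems with variable coefficients}\label{s:linear}

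We use the linear Cartan--K\"ahler theorem in the following form: if
$\mathcal Q$ is a coherent module over the sheaf $\mathcal D$ of holomorphic
differential operators, then
$\mathcal Ext^1_{\mathcal D}(\mathcal Q,\mathcal O)$ vanishes on a dense open
set; see~\cite{Kas} and~\cite{Gol}.

\begin{proof}[Proof of Theorem~\ref{th:linear}]
The implication $3\Rightarrow1$, with a uniform bound, is clear, and
$1\Rightarrow2$ is Baire's theorem. Assume condition~2.

\emph{1. A generic solution.}
Let $\mathcal M_0$ be the field of meromorphic functions on $U_0$, and
$J\subset\mathcal M_0[\partial]$ the annihilator of $\mathcal E$. Choose a
countable differential field $F\subset\mathcal M_0$ containing the coordinates
and the coefficients of finitely many generators of $J$. Choose monomials
$\partial^\alpha$, $\alpha\in\mathcal A$, forming a basis of
$\mathcal M_0[\partial]/J$.

For finite $\mathcal A'\subset\mathcal A$, the vectors
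$(\partial^\alpha v)_{\alpha\in\mathcal A'}$, $v\in\mathcal E$, span
$\mathcal M_0^{\mathcal A'}$. So, at a general point, evaluation of these
derivatives maps $\mathcal E$ onto $\C^{\mathcal A'}$. Hence a nonzero
polynomial over $F$ in these derivatives vanishes identically only for $v$ in a
nowhere dense subset of $\mathcal E$. There are countably many such
polynomials. By condition~2, some $u\in\mathcal E$ of finite complexity has its
derivatives $\partial^\alpha u$, $\alpha\in\mathcal A$, algebraically
independent over $F$.

\emph{2. A formal linear superposition.}
Fix a representation of $u$ on a domain $U$, and take $p_i,\sigma_i$ from
Lemma~\ref{l:chain}. They have representations on $U$. Fix $x^0\in U$ and
$v\in\mathcal E$. The generators of $J$ annihilate $du\in\Omega_{\U/F}$, and the
forms $\partial^\alpha du=d\partial^\alpha u$, $\alpha\in\mathcal A$, are
linearly independent. Thus the annihilator of $du$ is $\U[\partial]J$, and
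$du\mapsto v$ defines a homomorphism $\U[\partial]du\to\U$. By
Lemma~\ref{l:inj} it extends to some $\delta\in\LL$. Lemma~\ref{l:chain} gives
\begin{equation}\label{eq:formal}
 v=\delta u=\sum_ip_i\psi_i,\qquad\psi_i\in C_{\sigma_i}.
\end{equation}

\emph{3. Holomorphic outer functions.}
Let $\mathcal I_i\subset\mathcal D$ be the left ideal generated by the vector
fields tangent to the fibres of $\sigma_i$. Put
$\mathcal P=\bigoplus_i\mathcal D/\mathcal I_i$, with generators $e_i$, and
$w=\sum p_ie_i$. Shrink $U$, independently of $v$, so that
$\mathcal Ext^1(\mathcal P/\mathcal Dw,\mathcal O)=0$ on $U$.

If $Q\in\mathcal D_{x^0}$ kills $w$, then $Qp_i\in\mathcal I_i$ for all $i$, and
$Qv=0$ by~\eqref{eq:formal}. Hence $Qw\mapsto Qv$ is a well-defined
homomorphism $\mathcal D_{x^0}w\to\mathcal O_{x^0}$. It extends to
$\mathcal P_{x^0}$. The image of $e_i$ is a holomorphic germ constant on the
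fibres of $\sigma_i$. This proves~\eqref{eq:linear}.
\end{proof}

The proof uses only that $\mathcal E$ is a Fr\'echet space mapped linearly and
continuously to $\mathcal O(U_0)$. So it also applies to each component of a
system with several unknowns.

\begin{corollary}[Weighted symbols]\label{c:symbol}
Let $P$ be an operator of positive order with holomorphic coefficients, and
suppose all local solutions of $Pu=0$ have finite complexity of type $n\to k$.
Then $k=n-1$. Moreover, for any positive integer weights of
$\partial_1,\dots,\partial_n$, the symbol of $P$ of highest weight is, at a
general point, a product of linear forms.
\end{corollary}

\begin{proof}
Near a general point, the Cauchy--Kovalevskaya theorem gives solutions with
arbitrary polynomial Cauchy data on one fixed ball $U_0$. For this ball,
division by $P$ shows that $J=\mathcal M_0[\partial]P$. By step~3,
$\mathcal M[\partial]/\mathcal M[\partial]P$ is a subquotient of
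$\mathcal M\otimes\mathcal P_{x^0}$.

Filter $\mathcal M[\partial]$ by weight. The graded ring is $\mathcal M[\xi]$,
and characteristic sets do not increase on passing to subquotients. In echelon
form, the generators of $\mathcal I_i$ have $n-r_i$ independent linear symbols.
So the hypersurface defined by the symbol of $P$ lies in a finite union of
linear subspaces of dimension at most $k$.
\end{proof}

For example, $u_y=u_{xx}+q(x,y)u$ has solutions of infinite complexity for
every potential $q$: take the weights $1,2$. For $n\ge3$, so does every
second-order equation with nondegenerate principal symbol, even for $k=n-1$.

\section{Holonomic functions and the Galois group}\label{s:galois}

In this section $F=K$, regarded as a subfield of $\U$.

\subsection{Descent to algebraic arguments}

The arguments of a vertex may be highly transcendental. The next lemma replaces
them by algebraic functions.

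\begin{lemma}[Descent]\label{l:descent}
Let $Z$ be a fundamental matrix in $\U$ of a connection $\partial_jY=B_jY$ over
$K$. If $\NN_s$ kills $Z$ for some $s=(s_1,\dots,s_r)$ with $r\le k$, then the
connection descends to dimension $k$.
\end{lemma}

\begin{proof}
Put $C=C_s$. Let $\varepsilon$ be any derivation of $\U$ over $C$; it need not
commute with the $\partial_j$. Put $\xi=\sum_j\varepsilon(x_j)\partial_j$. Then
$\varepsilon-\xi$ kills $K$, so it is a linear functional on $\Omega_{\U/K}$.
It vanishes on $\theta(y)$ for $y\in C$, because $\varepsilon$ kills $y$ and
$s_1,\dots,s_r$, while $\xi y=\sum_{a\le r}(D_ay)\,\xi s_a$. By
Lemma~\ref{l:ideal} it kills $Z$. Therefore
\begin{equation}\label{eq:abstract}
 \varepsilon Z=\sum_j\varepsilon(x_j)B_jZ .
\end{equation}
In particular, every derivation over $C(x)$ kills $Z$, so $Z$ is algebraic over
$C(x)$.

Renumber the coordinates so that $x_1,\dots,x_m$ is a transcendence basis of
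$C(x)$ over $C$. The derivations $D_{r+1},\dots,D_n$ kill $C$ and are
independent on $x$, so $m\ge n-r$. Choose a finite tuple $c$ in $C$,
algebraically independent over $\C$, such that $x$ and $Z$ lie in the algebraic
closure $K'$ of $\C(x_1,\dots,x_m,c)$. The elements $x_1,\dots,x_n$ are
algebraically independent over $\C$. So we can split $c=(c',c'')$ in such a way
that $(x_1,\dots,x_n,c'')$ is a transcendence basis of $K'$ over $\C$. The tuple
$c'$ has $n-m\le k$ entries.

Now regard $c'$ and $Z$ as algebraic functions of $x$ depending on parameters
$c''$. The vector fields in $x$ that kill $c'$ are spanned by the partial
derivatives in $x_1,\dots,x_m$ at fixed $c$. These extend to derivations of
$\U$ over $C$, so they satisfy~\eqref{eq:abstract}. This is
exactly~\eqref{eq:descent}, with $c'$ in place of $s$. Give $c''$ general
complex values. The identities persist, and so does the nonvanishing of
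$\det Z$ and of a maximal Jacobian minor of $c'$.
\end{proof}

\subsection{Necessity}

The Picard--Vessiot field $E=K(V)$ lies in $\U$, and $\g$ is the Lie algebra of
derivations of $E$ over $K$ that commute with the $\partial_j$~\cite{PS}. Every
$\delta\in\LL$ preserves $V$, so restriction gives a homomorphism
$\pi:\LL\to\g$. It is surjective by Lemma~\ref{l:inj}, applied to the submodule
$\U\otimes_E\Omega_{E/K}$ of $\Omega_{\U/K}$.

Suppose $u$ has a representation over the algebraic functions with vertices
$g_i(\sigma_i)$, $1\le i\le T$. Put $\NN_i=\NN_{\sigma_i}$. By
Lemma~\ref{l:chain}, the ideal $\pi(\bigcap_i\NN_i)$ kills $u$. The vectors
killed by an ideal of $\g$ form a $G$-submodule, and $Gu$ spans $V$. Hence
\begin{equation}\label{eq:zero}
 \pi\Bigl(\bigcap_i\NN_i\Bigr)=0 .
\end{equation}

Let $\mathfrak a/\mathfrak b$ be a composition factor of $\g$. Suppose that
each ideal $\pi(\NN_i)$ acts nontrivially on it. By irreducibility,
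$\pi(\NN_i)\cdot(\mathfrak a/\mathfrak b)=\mathfrak a/\mathfrak b$ for every
$i$. So
\[
 [\NN_1,[\NN_2,\dots,[\NN_T,\pi^{-1}\mathfrak a]\dots]]
\]
maps onto $\mathfrak a/\mathfrak b$. But this bracket lies in every $\NN_i$,
contrary to~\eqref{eq:zero}.

Thus some $\NN_i$ acts trivially on $\mathfrak a/\mathfrak b$. Equivalently, it
kills a fundamental matrix of the corresponding connection. By
Lemma~\ref{l:descent}, that connection descends to dimension $k$. This proves
the first assertion of Theorem~\ref{th:galois}.

\begin{remark}
The same argument excludes $C^\infty$ representations on open subsets of
$\R^n$. Replace $\mathcal M$ by the fraction field of the ring of formal power
series, and every term of the representation by its Taylor series.
\end{remark}

\subsection{Sufficiency for reductive groups}

The following form of Abel's theorem is classical.

\begin{lemma}\label{l:abel}
A primitive of a closed algebraic $1$-form $\omega$ is locally the sum of an
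algebraic function and finitely many functions $g_i(t_i)$, where each $t_i$ is
one algebraic function.
\end{lemma}

\begin{proof}
Let $X$ be a smooth affine variety, \'etale over $\C^n$, on which $\omega$ is
regular. The quasi-Albanese map $a:X\to A$ to a semiabelian variety induces an
isomorphism on $H^1(\,\cdot\,,\C)$~\cite{Iit}. Choose $\dim A$ smooth affine
curves $\Gamma_i\subset A$ whose sum map $\prod\Gamma_i\to A$ is dominant, hence
generically \'etale. After a translation of $a$, we obtain a smooth affine
variety $X'$, \'etale over $X$, on which $a$ lifts to $\prod\Gamma_i$.

By the K\"unneth formula, $\omega$ is cohomologous on $X'$ to a sum of
pull-backs of regular forms $\eta_i$ on the $\Gamma_i$. By the algebraic de Rham
theorem, $\omega=df+\sum\eta_i$ with $f$ regular on $X'$. Integrate this
identity.
\end{proof}

Let $G$ be reductive, and suppose that the adjoint factors descend to
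dimension $k$. The direct sum of the simple ideals of $\g$ and of finitely many
characters of $G$ is a $G$-module with finite kernel. Hence $E$ is algebraic
over the field generated by $K$ and the fundamental matrices of the
corresponding connections.

For a simple ideal, this matrix has the form $Z\widetilde Y(s)$, where $Z$ and
$s=(s_1,\dots,s_r)$ are algebraic and $r\le k$. For a character, it is
$\exp\int\omega$ with $\omega$ closed and algebraic, and Lemma~\ref{l:abel}
applies. These finitely many functions are holomorphic on a common open set,
and $u$ is algebraic over them. This completes the proof of
Theorem~\ref{th:galois}.

\section{Holonomic solutions of constant coefficient systems}\label{s:constant}

\subsection{Periods of a characteristic curve}

Let $\Gamma\subset\C^n$ be a smooth irreducible locally closed affine curve,
with coordinate functions $\lambda=(\lambda_1,\dots,\lambda_n)$ and ring of
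regular functions $R$. Assume that $z=\lambda_1$ has nowhere vanishing
differential on $\Gamma$. A prime will denote $\partial_z=d/dz$.

Let $\Sigma$ be the set of punctures of $\Gamma$. For $q\in\Sigma$, let
$d_q\ge0$ be the largest pole order of the $\lambda_j$ at $q$, and put
$d=\sum d_q$. Let $f\in R$ have a pole of order $m_q>d_q$ at each $q\in\Sigma$.
Set
\[
 \Phi=f+x\cdot\lambda,\qquad
 N=2\,\mathrm{genus}(\Gamma)-2+\sum_{q\in\Sigma}(m_q+1).
\]
For every $x$, the form $d\Phi$ has $N$ zeros on $\Gamma$, counted with
multiplicity. A \emph{period} is a function
\begin{equation}\label{eq:period}
 u(x)=\int_\gamma e^{\Phi}h\,dz,\qquad h\in R,
\end{equation}
where $\gamma$ is a compact cycle, or a cycle whose ends approach $\Sigma$ in
directions of exponential decay of $e^f$.

\begin{proposition}\label{p:period}
Suppose that $\dim\Aff(\Gamma)>k$ and $N>d$. Suppose also that either $N$ is
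prime or $\Gamma=\{(t,t^2,\dots,t^n):t\in\C\}$. Then every nonzero period is an
entire holonomic function of infinite complexity of type $n\to k$ over the
algebraic functions.
\end{proposition}

\begin{proof}
\emph{1. The connection.}
The operators $\nabla_j=\partial/\partial x_j+\lambda_j$ commute with
$\partial_z+\Phi'$, so they act on
\[
 H=R[x]/(\partial_z+\Phi')R[x].
\]
Formula~\eqref{eq:period} defines a map from $H$ to the entire functions that
takes $\nabla_j$ to $\partial_j$.

Let $R_l$ consist of the $h\in R$ with poles of order at most $l$. Let $S_l$
consist of the $h\in R$ for which $h\,dz$ has a pole of order at most
$l+m_q+1$ at each $q$. The operator $\partial_z+\Phi'$ maps $R_l[x]$ to
$S_l[x]$, and induces multiplication by $f'$ from $(R_l/R_{l-1})[x]$ to
$(S_l/S_{l-1})[x]$. By the Riemann--Roch theorem, for large $l$ the induced map
is bijective and $\dim S_l-\dim R_l=N$. Hence
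$H=S_l[x]/(\partial_z+\Phi')R_l[x]$ for large $l$. For each value of $x$ the
operator is injective, since $dh/h$ has only simple poles and $d\Phi$ has a
multiple pole.

So $H$ is a vector bundle of rank $N$ with an integrable connection on all of
$\C^n$, and periods are holonomic. The Picard--Vessiot field of
$\mathcal H=H\otimes\C(x)$ consists of meromorphic functions on $\C^n$. Such a
function is rational if it is algebraic. Therefore the Galois group $G$ of
$\mathcal H$ over $\C(x)$ is connected, and is also its Galois group over $K$.
Let $V$ be the solution space.

\emph{2. The $p$-curvature.}
The data above, together with any finite collection of algebraic functions and
identities among them, are defined over a finitely generated subring of $\C$.
Reduce modulo a general maximal ideal. Let $\kappa$ be the algebraic closure of
the residue field, of characteristic $p>N$. We may assume that $\Gamma$ remains
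smooth and irreducible, that $dz$ has no zeros, and that the genus,
$\dim\Aff(\Gamma)$ and the pole orders of $\lambda_j,f,df$ are unchanged. As in
step~1, the reduction $\mathcal H_\kappa$ has dimension $N$ over $\kappa(x)$.

Since $\Phi'=x_1+f'+\sum_{j\ge2}x_j\lambda_j'$, the ring $R[x]/(\Phi')$ is a
domain. Hence $L=(R\otimes\kappa(x))/(\Phi')$ is a field of degree $N$ over
$\kappa(x)$, and it is separable because $p>N$. So $\Phi'$ has $N$ distinct
conjugate zeros $t_1,\dots,t_N\in\Gamma(\overline{\kappa(x)})$.

We have $\partial_z^p=0$, and Jacobson's formula gives
\[
 (\partial_z+\Phi')^p=\partial_z^p+(\Phi')^p+\partial_z^{p-1}(\Phi')=(\Phi')^p .
\]
Multiplication by a $p$th power commutes with $\partial_z+\Phi'$. Thus
$\mathcal H_\kappa$ is a module over
\[
 (R^p\otimes\kappa(x))/((\Phi')^p)=L^p\otimes_{\kappa(x^p)}\kappa(x)\cong L ,
\]
where the last isomorphism follows from separability. Comparing dimensions, we
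see that $\mathcal H_\kappa$ is one-dimensional over $L$. The $p$-curvature
$\psi_j=\nabla_j^p$ is multiplication by $\lambda_j^p$. So the joint
eigenvalues of $\psi_1,\dots,\psi_n$ are the $N$ distinct conjugate vectors
\begin{equation}\label{eq:eigen}
 (\lambda_1(t_i)^p,\dots,\lambda_n(t_i)^p),\qquad 1\le i\le N.
\end{equation}

\emph{3. The algebra $[\g,\g]$ is simple.}
A proper nonzero subconnection of $\mathcal H$ would reduce to a proper nonzero
$\kappa(x)$-subspace stable under all $\psi_j$. This is impossible
by~\eqref{eq:eigen}. So $V$ is irreducible, $G$ is reductive, and its centre
acts by scalars. Since $N\ge2$, we have $[\g,\g]\ne0$. If $[\g,\g]$ is not
simple, then $V=V_1\otimes V_2$ with $\dim V_1,\dim V_2\ge2$. This is excluded
when $N$ is prime.

Now let $\Gamma$ be the curve $(t,\dots,t^n)$. For $t_1\ne t_2$, the equations
$\Phi'(t_1)=\Phi'(t_2)=0$ can be solved for $x_1,x_2$. They therefore define an
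irreducible variety, so all pairs of distinct zeros are conjugate. The sums
$t_i+t_j$ and $t_i^2+t_j^2$ determine $\{t_i,t_j\}$. Hence the joint
eigenvalues of the $p$-curvature of $\Lambda^2\mathcal H_\kappa$ are distinct
and conjugate, and $\Lambda^2V$ is irreducible. But
\[
 \Lambda^2(V_1\otimes V_2)=(S^2V_1\otimes\Lambda^2V_2)\oplus
 (\Lambda^2V_1\otimes S^2V_2).
\]
So $[\g,\g]$ is simple in this case too.

\emph{4. There is no descent.}
Let $u$ be a nonzero period. By irreducibility,
$K[\partial]u\cong\mathcal H\otimes K$, so $[\g,\g]$ gives an adjoint factor of
$u$. Suppose $u$ has finite complexity over the algebraic functions. By
Theorem~\ref{th:galois}, this factor descends, with arguments $s_1,\dots,s_r$,
$r\le k$. The module $[\g,\g]$ is faithful for $G$ modulo its centre, so
$\End V$ is a subquotient of its tensor constructions. Hence $\End\mathcal H$
descends with the same arguments.

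Reduce these data modulo $p$. Over a finite separable extension of $\kappa(x)$
we obtain $n-r$ independent fields $D_b=\sum_ja_{bj}\partial_j$, $b>r$, which
kill a basis of $\End\mathcal H_\kappa$. As $D_b^p$ is a derivation killing
$s_1,\dots,s_n$, it is zero. So the $p$-curvature of $\End\mathcal H_\kappa$
vanishes on $D_b$. By $p$-linearity~\cite[Proposition 5.2]{Katz}, it equals
$\sum_ja_{bj}^p\,\mathrm{ad}\,\psi_j$.

By~\eqref{eq:eigen}, the function $a_b\cdot\lambda$ therefore takes the same
value at $t_1,\dots,t_N$. It has at most $d<N$ poles, counted with
multiplicity, so it is constant on $\Gamma$. The vectors with this property
form a space of dimension $n-\dim\Aff(\Gamma)<n-k$. This contradicts the
independence of the $n-r\ge n-k$ vectors $a_b$.
\end{proof}

\subsection{Solutions of exponential type}

\begin{proof}[Proof of Theorem~\ref{th:constant}]
The implication $1\Rightarrow2$ is in~\cite{Bel2026}, and $2\Rightarrow3$ is
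clear. Suppose that a component $W$ has $\dim\Aff(W)>k$. Choose an irreducible
curve in $W$ through $k+2$ affinely independent points. After renumbering,
$z=\lambda_1$ is nonconstant on it. Take a smooth affine open part on which
$dz\ne0$, and remove one more point $o$ to obtain $\Gamma$.

By the Riemann--Roch theorem, any sufficiently large pole orders $m_q$ are
realized by some $f\in R$. Choose them so that $N$ is a prime greater than $d$.
Let $\gamma$ be a small circle about $o$, and put
\[
 u(x)=\oint_\gamma e^{f+x\cdot\lambda}\,(z-z(o))^l\,dz .
\]
Since $e^f$ is singular at $o$, we have $u(0)\ne0$ for some $l\ge0$. The
function $u$ solves the system because $\Gamma\subset V(I)$, and it has
exponential type because $\gamma$ is compact. By Proposition~\ref{p:period} it
is holonomic and has infinite complexity over the algebraic functions. This
proves $3\Rightarrow1$.

Exponential polynomial solutions $v$ are dense in $\mathcal E(I)$~\cite{Ehr}.
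They are holonomic, have exponential type, and have representations on every
open set. So the functions $v+\tau u$, $\tau\ne0$, form a dense set with the
required properties.
\end{proof}

\begin{remark}
The construction extends to matrix systems $A(\partial)U=0$ whose spectral
support has a component with affine hull of dimension greater than $k$. On a
curve chosen as above, take a rational vector $b$ with $A(\lambda)b=0$ and one
entry equal to $1$. Include its poles in $\Sigma$ and insert $b$ under the
integral. All components of the resulting solution are holonomic of exponential
type, and one has infinite complexity.
\end{remark}

\section{Explicit functions of infinite complexity}\label{s:examples}

All assertions in this section hold over the algebraic functions.

\subsection{The Pearcey integral and its analogues}

For $n\ge2$, consider the integral
\[
 \Psi_n(x)=\int_{-\infty}^{\infty}
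 \exp\bigl(i(t^{n+2}+x_nt^n+\dots+x_1t)\bigr)\,dt,
\]
with the ends of the contour turned into sectors of decay. After multiplying
$x$ by $i$, it is a period with $f=it^{n+2}$, $N=n+1$ and $d=n$. Also
$\Psi_n(0)\ne0$. By Proposition~\ref{p:period}, \emph{$\Psi_n$ has infinite
complexity of type $n\to n-1$.} The case $n=2$ is the Pearcey integral, a
solution of $i\partial_2u=\partial_1^2u$.

For an example of exponential type, take
\[
 u(x,y,z)=\oint_{|t|=1}\exp(t^{-1}+xt+yt^2+zt^3+t^4)\,dt .
\]
Here $N=5$, $d=3$ and $u(0)=2\pi i\sum_{j\ge0}1/(j!\,(4j+1)!)\ne0$. This
solution of $u_y=u_{xx}$, $u_z=u_{xxx}$ has infinite complexity of type
$3\to2$. Likewise $u(x,y,0)$ is a solution of the heat equation of infinite
complexity of type $2\to1$.

\subsection{Appell's hypergeometric function}

\begin{corollary}\label{c:appell}
If $1,a,b,b',c$ are linearly independent over $\Q$, then
\[
 F_1(x,y)=\sum_{i,j\ge0}\frac{(a)_{i+j}(b)_i(b')_j}{(c)_{i+j}\,i!\,j!}\,x^iy^j
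\]
has infinite complexity of type $2\to1$.
\end{corollary}

\begin{proof}
We use the classical description of the Appell system~\cite{DM}. Put
\[
 (\mu_1,\dots,\mu_5)=(c-b-b',\ 1+a-c,\ b,\ b',\ 1-a).
\]
The system has rank three and is nonsingular on the affine surface $M_{0,5}$.
The compactification $\overline M_{0,5}$ is simply connected. Its boundary is a
normal crossing divisor with components $D_{ij}$, and two components meet only
if their indices are disjoint. Up to a scalar, the monodromy $T_{ij}$ about
$D_{ij}$ is diagonalizable with eigenvalues $1,1$ and
$\exp(-2\pi\sqrt{-1}\,(\mu_i+\mu_j))$. For our parameters the last eigenvalue is
not a root of unity, and the monodromy representation $V$ is
irreducible~\cite{MS}.

The monodromy normalizes $G$, and some power of $T_{ij}$ lies in $G$ up to a
scalar. So $G$ does not act by scalars. If $G$ were reducible, Clifford's
theorem would give three lines permuted by the monodromy. A matrix permuting
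them nontrivially has two eigenvalues whose ratio is a root of unity other
than~$1$. Thus all conjugates of the $T_{ij}$ would fix each line. They generate
the projective monodromy, which contradicts irreducibility. Hence $G$ is
irreducible, and $[\g,\g]$ is simple because $\dim V=3$.

Suppose $F_1$ has finite complexity. As in step~4 of
Proposition~\ref{p:period}, the connection corresponding to $\End V$ descends to
dimension one. So the projective monodromy is finite on some closed algebraic
curve in $M_{0,5}$. A branch of this curve tends to the boundary. Up to a
scalar, the monodromy about that branch is $T_{ij}^\alpha T_{kl}^\beta$, where
the factors commute, the indices are disjoint, and $\alpha,\beta\ge0$ are not
both zero. This matrix has an eigenvalue $1$. Its determinant is not a root of
unity, since $\alpha(\mu_i+\mu_j)+\beta(\mu_k+\mu_l)\notin\Q$. It therefore has
infinite projective order, a contradiction.
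\end{proof}

\section*{Concluding remarks}
\addcontentsline{toc}{section}{Concluding remarks}

For the full solution space of a linear system, nonlinear superpositions
achieve nothing beyond a linear superposition of finitely many fixed functions.
For a holonomic function with reductive Galois group, transcendental arguments
achieve nothing beyond algebraic ones, once algebraic operations are admitted.

Theorem~\ref{th:galois} leaves two cases open. We do not have a complete
criterion for nonreductive groups; for a unipotent group our necessary
condition is empty. We also say nothing about the complexity of algebraic
functions themselves, for which $G$ is trivial. That is the analytic form of
Hilbert's thirteenth problem~\cite{Vit}. The integrals $\Psi_n$ settle its
analogue in which the critical points of a general polynomial are replaced by
the oscillatory integral having that polynomial as its phase.

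\end{document}
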